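\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Discrete uniformization between vertex scaling and circle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every edge of a triangle mesh carries a complex cross-ratio $\e^{s+i\theta}$. Conformally equivalent meshes share the numbers $s$, while equivalent circle patterns share the angles $\theta$. We prove discrete uniformization theorems for all the intermediate invariants $s+\tau\theta$, which we interpret as shear coordinates of a hyperbolic surface with geodesic boundary. Such a surface comes from a Euclidean polyhedral metric if and only if each of its proper geodesic subsurfaces has a larger ratio of perimeter to area, and the metric is then unique up to scale. We also characterize, in every genus, the surfaces which come from metrics of constant curvature, and again prove uniqueness. In positive genus the discrete uniformizations of fine regular meshes converge to the classical one, with an error bound independent of $\tau$.
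\end{abstract}

\section{Introduction}

Near each point, a conformal map agrees to second order with a M\"obius transformation. It therefore almost preserves the cross-ratio of four nearby points. In a planar mesh, the two counterclockwise triangles $\Delta[z_i,z_j,z_k]$ and $\Delta[z_j,z_i,z_l]$ at an edge $e$ provide four such points, with cross-ratio
\begin{equation}\label{eqX}
X_e=-\frac{(z_i-z_k)(z_j-z_l)}{(z_j-z_k)(z_i-z_l)}=\e^{s_e+i\theta_e}.
\end{equation}
Only M\"obius transformations preserve all the $X_e$. A discrete theory has room for one real invariant per edge.

Two choices have led to full theories. Preserving $s$ means rescaling the edges by factors at the vertices~\cite{Luo,BPS}. This is the setting of B\"ucking's approximation theorem~\cite{Bu16}. Preserving $\theta$ means preserving the intersection angles of the circumcircles, which leads to circle patterns. Each theory has its own uniformization theorem, and the two look quite different. The first holds without conditions if edge flips are allowed. The second requires a system of linear inequalities.

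B\"ucking~\cite{Bu21} joined the two definitions by her discrete $\vartheta$-conformal maps, which preserve $\mathrm{Re}(\e^{-i\vartheta}\log X_e)$. Equivalently, they preserve $s_e+\tau\theta_e$ for $\tau=\tan\vartheta$. Here we show that existence, uniqueness and convergence hold along this whole family.

\subsection{Uniformization for discrete $\tau$-conformal structures}

Let $S$ be a closed connected oriented surface and $V\subset S$ a non-empty finite set with $\chi(S\setminus V)<0$. Triangulations have vertex set $V$ and may contain loops and multiple edges. Triangulations and metrics are considered up to isotopy fixing $V$. A Euclidean or hyperbolic \emph{polyhedral metric} is glued from Euclidean or hyperbolic triangles. Its cone angles are denoted by $\alpha_v$.

For a triangle with angles $\varphi_i,\varphi_j,\varphi_k$ we attach to the side $[v_i,v_j]$ the number $\psi_{ij}=(\varphi_i+\varphi_j-\varphi_k)/2$. For an edge of length $l$ we put $\lambda=l$ in the Euclidean case and $\lambda=\sinh(l/2)$ in the hyperbolic case. Then~\eqref{eqX} holds, in the plane or in the Poincar\'e disc, with
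\begin{equation}\label{eqst}
s_e=\log\frac{\lambda_{ik}\lambda_{jl}}{\lambda_{jk}\lambda_{il}},\qquad \theta_e=\psi_e+\psi'_e,
\end{equation}
where $\psi_e,\psi_e'$ come from the two sides of $e$. A geodesic triangulation is \emph{Delaunay} if all $\theta_e\geq0$. On the round sphere we use~\eqref{eqX} after stereographic projection, and the Delaunay triangulations are those of the convex hull of $V$, with $\theta_e\in[0,\pi]$.

\begin{definition}\label{defM}
Let $\tau\in\R$ and let $d$ be one of these metrics. Replace the triangles of a Delaunay triangulation by ideal hyperbolic triangles, and glue them with shears
\[y_e=s_e+\tau\theta_e .\]
The completion is a marked hyperbolic surface $M_\tau(d)$, which we call the \emph{discrete $\tau$-conformal structure} of $d$.
\end{definition}

This does not depend on the Delaunay triangulation (Lemma~\ref{lemC1}). For $\tau=0$ it is the cusped surface which describes the discrete conformal class of $d$, see~\cite{BPS,GLSW}. For $\tau\neq0$ the vertex $v$ opens into a boundary geodesic of length $|\tau|\alpha_v$.

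The uniformization problem now reads: \emph{Which hyperbolic surfaces are of the form $M_\tau(d)$, and do they determine $d$?}

A \emph{piece} of a hyperbolic surface $M$ is a component of the surface obtained by cutting $M$ along a non-empty system of disjoint simple closed interior geodesics. The \emph{slope} of a compact hyperbolic surface is the total length of its boundary divided by its area. In the next two theorems $M$ is a compact hyperbolic surface with geodesic boundary whose interior is marked by $S\setminus V$, and $L_v>0$ are its boundary lengths.

\begin{theorem}\label{theoPoly}
There are $\tau>0$ and a Euclidean polyhedral metric $d$ with $M_\tau(d)=M$ if and only if every piece of $M$ has strictly larger slope than $M$. In this case $\tau$ is the slope of $M$, the cone angles of $d$ are $L_v/\tau$, and $d$ is unique up to scaling.
\end{theorem}

\begin{theorem}\label{theoUnif}
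Let $S$ have any genus, and assume that $L_v=2\pi\tau$ for all $v$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $M=M_\tau(d)$ for a metric $d$ of constant curvature $1$, $0$ or $-1$ without cone points.
\item Every simple closed interior geodesic of $M$ which bounds a disc in $S$ is longer than $2\pi\tau$.
\end{enumerate}
The metric $d$ is unique, up to M\"obius transformations on the sphere and up to scaling on the torus.
\end{theorem}

A geodesic triangulation of a smooth Riemannian surface also has lengths and angles. So~\eqref{eqst} with $\lambda=l$ defines shears $y=s+\tau\theta$, and all boundary lengths are $2\pi|\tau|$. Uniformizing these data approximates the classical uniformization.

\begin{theorem}\label{theoConv}
Let $g$ be a smooth Riemannian metric on a closed oriented surface $S$ of positive genus and let $\delta>0$. There are $\eps_0,C>0$, depending only on $g$ and $\delta$, with the following property. Let $T$ be a geodesic triangulation of $(S,g)$ with all angles at least $\delta$ and all edge lengths at most $\eps\leq\eps_0$. Then for every $\tau\in\R$:
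\begin{enumerate}[(i)]
\item There is a metric $d$ of constant curvature $0$ or $-1$ without cone points for which $T$ is geodesic and has the same numbers $s_e+\tau\theta_e$ as for $g$.
\item There is a $(1+C\eps)$-quasiconformal homeomorphism $(S,g)\to(S,d)$ which maps every triangle of $T$ to itself.
\item If $\theta_e\geq\delta$ for all edges with respect to $g$, then $T$ is Delaunay for $d$. In this case $d$ is the only metric of constant curvature without cone points (up to scaling) with this discrete $\tau$-conformal structure.
\end{enumerate}
\end{theorem}

In genus zero our correspondences are symplectic up to a constant factor. This gives exact volume formulas. Let $\mathcal M_{0,n}(L)$ be the moduli space of hyperbolic spheres with $n\geq 4$ labelled boundary geodesics of lengths $L=(L_v)$, and let $V_{0,n}$ be the Weil--Petersson volume of the moduli space of spheres with $n$ cusps.

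\begin{corollary}\label{corVol}
The subset of $\mathcal M_{0,n}(L)$ described in Theorem~\ref{theoPoly} has Weil--Petersson volume $(1+\tau^2)^{n-3}V_{0,n}$, where $\tau=\sum_vL_v/(2\pi(n-2))$. If all $L_v$ are equal, the same formula with $\tau=L_v/(2\pi)$ gives the volume of the subset described in Theorem~\ref{theoUnif}.
\end{corollary}

Section~\ref{secBasic} contains the local theory, and Section~\ref{secLength} the length estimates from which the conditions on $M$ arise. Theorems~\ref{theoPoly} and~\ref{theoUnif} and the corollary are proved in Section~\ref{secProof}, and Theorem~\ref{theoConv} in Section~\ref{secConv}.

\subsection{Other uniformization and convergence results}

For $\tau=0$, discrete uniformization is due to Rivin~\cite{Ri94a} on the sphere, to Gu, Luo, Sun and Wu~\cite{GLSW} for Euclidean metrics, and to the same authors with Guo~\cite{GGLSW} for hyperbolic metrics; see also~\cite{Fi,Sp}. We use these theorems as the starting point of a homotopy.

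Circle patterns correspond to $\tau=\infty$. Here the Koebe--Andreev--Thurston theorem was extended by Rivin~\cite{Ri94b,Ri96}, Leibon~\cite{Le}, and Bobenko and Springborn~\cite{BS}. As $\tau\to\infty$, the length of a geodesic in $M_\tau(d)$ divided by $\tau$ tends to the sum of the angles $\theta_e$ which it crosses. Thus condition~(ii) of Theorem~\ref{theoUnif} turns into Rivin's condition $\sum\theta_e>2\pi$ at one end of the family, and becomes void at the other.

Convergence at the two ends has a large literature, for example~\cite{RS,Bu16,GLW,LSW,WZ,LL}. For $\tau=0$, Theorem~\ref{theoConv} is close to the result of Wu and Zhu~\cite{WZ}, and we borrow the continuity method of~\cite{GLW,WZ}. Recent work treats non-compact surfaces~\cite{LLRZ} and complex projective structures~\cite{LaLu,LX}, again for vertex scaling or for circle packings. A different unification, which places circles at the vertices, is studied in~\cite{BL}.

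The infinitesimal deformations of the two theories differ by a factor $i$, as Lam and Pinkall observed~\cite{LP}. For $0<|\tau|<\infty$ the closest work is~\cite{Bu21}, which gives a local variational principle and examples on lattices. We know of no earlier global existence or uniqueness theorem in this range. Volume identities related to Corollary~\ref{corVol}, for circle patterns and metric maps, appear in~\cite{CDE,Budd}.

\section{Some properties of discrete $\tau$-conformal structures}\label{secBasic}

Let $T$ be a triangulation with edge set $E$, and let $\langle\cdot,\cdot\rangle$ be the standard bilinear form on $\R^E$ or $\C^E$. With the labels of~\eqref{eqX} define
\[(Ba)_{ij}=a_{ik}-a_{jk}+a_{jl}-a_{il},\]
so that $s=B\log\lambda$. The operator $B$ is skew-symmetric. On a single triangle we can always write $a_{ij}=(u_i+u_j)/2$, and $(Ba)_{ij}$ is the difference of the values $u_i$ on the two sides of the edge. Hence
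\begin{equation}\label{eqker}
\ker B=\{a:\ a_{ij}=(u_i+u_j)/2\text{ for some }u\in\R^V\}.
\end{equation}
The \emph{vertex sum} of $y\in\R^E$ at $v$ is the sum of $y_e$ over the ends of edges at $v$. By~\eqref{eqker}, the image $Z$ of $B$ consists of the vectors with zero vertex sums. Its dimension is $N=|E|-|V|$. Since $\varphi_i=\psi_{ij}+\psi_{ik}$, the vertex sums of $\theta$ are the cone angles.

We recall some standard facts on shear coordinates, see~\cite{Th,FG}. Let $\mathcal T$ be the space of marked hyperbolic surfaces having at each $v\in V$ either a cusp or a boundary geodesic with a sign, which fixes a direction of spiralling. Every triangulation identifies $\mathcal T$ with $\R^E$, and the vertex sums are the signed boundary lengths. A flip of $e$ replaces $y_e$ by $-y_e$ and adds
\begin{equation}\label{eqflip}
\log(1+\e^{y_e})\qquad\text{and}\qquad-\log(1+\e^{-y_e})
\end{equation}
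alternately to the four sides of the quadrilateral. These are identities between cross-ratios, so they also hold for $\log X$. On a compact subset of $\mathcal T$ only finitely many simple closed curves attain a length below a given bound. The mapping class group acts properly discontinuously on $\mathcal T$.

We treat three spaces $P$ at the same time.
\begin{itemize}
\item[(E)] Euclidean polyhedral metrics up to scaling, with fixed cone angles $\alpha_v>0$ such that $\sum\alpha_v=-2\pi\chi(S\setminus V)$.
\item[(H)] Hyperbolic polyhedral metrics with fixed cone angles $\alpha_v>0$ such that $\sum\alpha_v<-2\pi\chi(S\setminus V)$.
\item[(S)] Round metrics on the sphere up to M\"obius transformations, with $|V|\geq4$ and $\alpha_v=2\pi$.
\end{itemize}
In case~(S) a point of $P$ is called \emph{concyclic} if $V$ lies on one circle. The convex hull is then regarded as a two-sided polygon. In the other cases no point is called concyclic. We write $\Phi_\tau(d)=M_\tau(d)\in\mathcal T$.

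\begin{theorem}[\cite{GLSW,GGLSW,Ri94a}]\label{theoKnown}
In each case $P$ is a real analytic manifold of dimension $N$, and the following holds.
\begin{enumerate}[(i)]
\item Every $d\in P$ has a finite non-empty set of Delaunay triangulations. They are connected by flips of edges with $\theta_e=0$. For every metric near $d$, one of them is Delaunay. In case~\textup{(H)} their triangles have compact circumcircles, and so the numbers $\lambda$ satisfy the triangle inequalities.
\item $\Phi_0$ is a homeomorphism from $P$ onto the space $Z\subset\mathcal T$ of cusped surfaces.
\end{enumerate}
\end{theorem}

In case~(S) we make the following conventions. We send a fixed vertex to $\infty$ and triangulate the faces containing it by diagonals from $\infty$. Edges and triangles at $\infty$ are called \emph{infinite}. The finite triangles form a Euclidean Delaunay triangulation of the convex hull of the remaining vertices; there are none in the concyclic case. All infinite edges get the same arbitrary value $\lambda=\Lambda$. In an infinite triangle we put $\psi=\pi/2$ on the finite side and $\psi=\theta_e/2$ on each infinite side $e$, and we define its angles by $\varphi_i=\psi_{ij}+\psi_{ik}$. Then~\eqref{eqst} holds for all edges. In cases~(E) and~(H) all vertices, edges and triangles count as finite.

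\begin{lemma}\label{lemC1}
The map $(\tau,d)\mapsto\Phi_\tau(d)$ is well defined and of class $C^1$. Its derivative can be computed in any Delaunay triangulation of $d$.
\end{lemma}
\begin{proof}
Each Delaunay triangulation of $d$ defines an analytic map into $\mathcal T$ near $(\tau,d)$, by the formula $y=s+\tau\theta$. Consider two of them which differ by the flip of an edge with $\theta_e(d)=0$. If $f$ is one of the real analytic functions in~\eqref{eqflip}, then
\[\mathrm{Re}f(s_e+i\theta_e)+\tau\,\mathrm{Im}f(s_e+i\theta_e)=f(s_e+\tau\theta_e)+O(\theta_e^2).\]
So the two maps have the same value and the same derivative at $(\tau,d)$. By Theorem~\ref{theoKnown}(i) this holds for all Delaunay triangulations of $d$. At every nearby point $\Phi$ agrees with one of these finitely many maps. Hence $\Phi$ is differentiable, with the stated derivative, and this derivative is continuous.
\end{proof}

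We use the following known formula.

\begin{lemma}[\cite{Luo,Le,BPS}]\label{lemQ}
For a Euclidean or hyperbolic triangle $\Delta$ the matrix $-\partial\psi/\partial\log\lambda$ is symmetric. Its quadratic form at $\rho_{ij}=(u_i+u_j)/2$ is
\[Q_\Delta(\rho)=\frac14\sum_{[v_i,v_j]\subset\Delta}\tan\psi_{ij}\Big((u_i-u_j)^2+\kappa\tanh^2(l_{ij}/2)\,(u_i+u_j)^2\Big),\]
with $\kappa=0$ in the Euclidean and $\kappa=1$ in the hyperbolic case. For $\kappa=1$ it is positive definite. For $\kappa=0$ it is positive semidefinite and vanishes only for constant $\rho$.
\end{lemma}

The parameter $\tau$ drops out of the local theory because of one observation: for every $\tau\in\R$,
\begin{equation}\label{eqorth}
b\in Z\quad\text{and}\quad Ba+\tau b=0\qquad\Longrightarrow\qquad\langle a,b\rangle=0 .
\end{equation}
For $\tau\neq0$ this follows from $\langle a,Ba\rangle=0$, and for $\tau=0$ from~\eqref{eqker}.

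\begin{proposition}\label{propReg}
If $d$ is not concyclic, the derivative $D\Phi_\tau(d):T_dP\to Z$ is invertible for all $\tau$. In cases~\textup{(E)} and~\textup{(H)} the same holds for the map $s+\tau\theta$ of any geodesic triangulation, Delaunay or not.
\end{proposition}
\begin{proof}
Consider a tangent vector in the kernel. Let $\rho$ and $\dot\theta$ be the variations of $\log\lambda$ and $\theta$, with $\Lambda$ kept fixed in case~(S). Then $B\rho+\tau\dot\theta=0$, and $\dot\theta\in Z$ because the cone angles are fixed. By~\eqref{eqorth},
\[0=-\langle\rho,\dot\theta\rangle=\sum_{\Delta\text{ finite}}Q_\Delta(\rho).\]
Infinite triangles contribute nothing, since $\rho=0$ on their infinite sides and $\psi$ is constant on their finite side. By Lemma~\ref{lemQ}, $\rho=0$ in case~(H), and $\rho$ is constant in case~(E). In case~(S) the finite triangles fill a convex polygon, so $\rho$ is constant on the finite edges and the variation is a similarity. In each case the tangent vector vanishes.
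\end{proof}

\section{Lengths of closed geodesics}\label{secLength}

From now on we regard a piece as a connected compact subsurface $\Omega\subset S$ with $\chi(\Omega\setminus V)<0$, whose boundary is non-empty and consists of essential non-peripheral curves in $S\setminus V$. Let $\ell_M(\partial\Omega)$ be the sum of the geodesic lengths of these curves in $M$. The boundary of $M$ itself is not included. Put
\[K(\Omega)=2\pi\chi(\Omega)-\sum_{v\in\Omega\cap V}(2\pi-\alpha_v).\]

\begin{definition}
A surface $M\in\mathcal T$ is \emph{$\tau$-stable} if its signed boundary lengths are $\tau\alpha_v$ and $\ell_M(\partial\Omega)>|\tau|K(\Omega)$ for every piece $\Omega$.
\end{definition}

Every cusped surface is $0$-stable.

An oriented essential closed curve $\gamma$ in $S\setminus V$ is homotopic to a \emph{normal} curve, which cuts off one corner at each passage through a triangle. The passage is a \emph{left turn} if the vertex of this corner lies on the left, and a \emph{right turn} otherwise. The curve is non-peripheral exactly if both kinds of turn occur. Its length is given by $2\cosh(\ell(\gamma)/2)=\tr A$, see~\cite{FG}. Here $A$ is the product along $\gamma$, from right to left, of the matrices
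\begin{equation}\label{eqmat}
\begin{pmatrix}\e^{-y_e/2}&0\\0&\e^{y_e/2}\end{pmatrix},\qquad
\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\end{equation}
for crossing $e$, turning left and turning right, respectively. The next lemma rests on the length inequality for Thurston's stretch maps~\cite{Th}.

\begin{lemma}\label{lemScale}
Fix any triangulation. If $y\in\R^E$ is $\tau$-stable, then $ty$ is $t\tau$-stable for $0\leq t\leq1$.
\end{lemma}
\begin{proof}
Let $t>0$. The function $\tr A(y)^m$ is a sum of exponentials of linear forms in $y$. As $\sum x_i^t\geq(\sum x_i)^t$, we get $\tr A(ty)^m\geq(\tr A(y)^m)^t$. Letting $m\to\infty$ gives $\ell_{ty}(\gamma)\geq t\,\ell_y(\gamma)$.
\end{proof}

Now let $y=s+\tau\theta$. For one passage of $\gamma$ let $a$, $b$, $c$ be the values of $\lambda$ on the side of entry, the side of exit and the third side. Let $\psi_a,\psi_b$ be the values of $\psi$ on the first two, so that $\varphi=\psi_a+\psi_b$ is the angle of the corner cut off. By~\eqref{eqst}, each shear is a sum of two terms, one from each adjacent triangle. At a left turn our triangle contributes $\log(b/c)+\tau\psi_a$ on entry and $\log(c/a)+\tau\psi_b$ on exit. At a right turn both logarithms change sign. Hence $A$ is conjugate to the product over all passages of
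\begin{equation}\label{eqA}
\begin{aligned}
A_{\rm left}&=\frac1{\sqrt{ab}}\begin{pmatrix}a\,\e^{-\tau\varphi/2}&0\\ c\,\e^{\tau(\psi_b-\psi_a)/2}&b\,\e^{\tau\varphi/2}\end{pmatrix},\\
A_{\rm right}&=\frac1{\sqrt{ab}}\begin{pmatrix}b\,\e^{-\tau\varphi/2}&c\,\e^{\tau(\psi_a-\psi_b)/2}\\0&a\,\e^{\tau\varphi/2}\end{pmatrix}.
\end{aligned}
\end{equation}
For $\tau=0$ these matrices express Ptolemy's relation.

Define the \emph{turning} $W(\gamma)=\sum\pm\varphi$, with the plus sign for left turns and the minus sign for right turns. In case~(S) the sign is reversed for corners at $\infty$. Put $\partial\Omega$ in normal position with $\Omega$ on the left, and assume $\infty\notin\Omega$ in case~(S). Then
\begin{equation}\label{eqGB}
W(\partial\Omega)=K(\Omega)+\kappa\sum_\Delta\area(\Delta),
\end{equation}
where the sum is over the triangles whose central part, left over after all corners are cut off, lies in $\Omega$. This is the combinatorial Gauss--Bonnet formula. Indeed, give each arc of $\partial\Omega$ its turning and declare its angles with the edges to be right angles. Corner regions and strips between parallel arcs then have curvature zero, and a central part has curvature $\varphi_i+\varphi_j+\varphi_k-\pi$. For an infinite triangle this vanishes when the angle at $\infty$ is counted negatively.

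\begin{lemma}[Turning lemma]\label{lemTurn}
In cases~\textup{(E)} and~\textup{(S)}, every non-peripheral normal curve $\gamma$ satisfies $\ell(\gamma)>|\tau W(\gamma)|$ in $M_\tau(d)$.
\end{lemma}
\begin{proof}
To each crossing of an edge we assign the vector
\[x=(x_1,x_2)=(\e^{-\tau\pi/4},\e^{\tau\pi/4}).\]
We replace $x_1$ by $0$ if the left endpoint of the edge is $\infty$, and $x_2$ by $0$ if the right endpoint is $\infty$. We claim that the matrix $A'$ of a passage with turning $w=\pm\varphi$ satisfies, in each component,
\begin{equation}\label{eqsub}
A'x^{\rm in}\geq\sqrt{a/b}\;\e^{-\tau w/2}\,x^{\rm out}.
\end{equation}
Exchanging the two components and replacing $\tau$ by $-\tau$ exchanges left and right. So it suffices to consider left turns.

In a finite triangle let $\beta=\pi/2-\psi_b$ be the angle opposite to the side of exit. Then
\[A_{\rm left}\,x=\sqrt{a/b}\;\e^{-\tau\varphi/2}\,(x_1,\,qx_2),\qquad q=\frac{c\,\e^{-\tau\beta}+b\,\e^{\tau\varphi}}{a}.\]
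By the law of sines, the monotonicity of $(\sin t)/t$ on $(0,\pi)$ and the convexity of the exponential function,
\[q=\frac{\e^{-\tau\beta}\sin\varphi+\e^{\tau\varphi}\sin\beta}{\sin(\beta+\varphi)}>\frac{\varphi\,\e^{-\tau\beta}+\beta\,\e^{\tau\varphi}}{\beta+\varphi}\geq1 .\]

In an infinite triangle there are three possibilities. If we enter through the finite side, then~\eqref{eqsub} is an equality in the first component and strict in the second, where the right-hand side is $0$. If we leave through the finite side, then $x^{\rm in}=(x_1,0)$, $a=c$ and $\psi_b=\pi/2$, and equality holds. If we cut off the corner at $\infty$, then $x^{\rm in}=x^{\rm out}=(0,x_2)$, $a=b$ and $w=-\varphi$, and again equality holds. This proves the claim.

The curve crosses a finite edge, so~\eqref{eqsub} is strict in some component at least once. The factors $\sqrt{a/b}$ cancel around $\gamma$. Thus the product $A$ of the matrices~\eqref{eqA} satisfies $Ax\geq\e^{-\tau W(\gamma)/2}x$, and the two sides are not equal. All entries of $A$ are positive, because both kinds of turn occur. Pairing with a positive left eigenvector for the eigenvalue $\e^{\ell(\gamma)/2}$ gives $\ell(\gamma)>-\tau W(\gamma)$. Reversing $\gamma$ changes the sign of $W$.
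\end{proof}

\begin{corollary}\label{corNec}
The surface $M_\tau(d)$ is $\tau$-stable in cases~\textup{(E)} and~\textup{(S)}, and in case~\textup{(H)} if all $\alpha_v=2\pi$.
\end{corollary}
\begin{proof}
In case~(E) add the inequalities of Lemma~\ref{lemTurn} over the components of $\partial\Omega$ and use~\eqref{eqGB}.

If all $\alpha_v=2\pi$, then $K(\Omega)>0$ only for discs, and for these $K(\Omega)=2\pi$. In case~(S) we may replace the disc by its complement, so that $\infty\notin\Omega$, and argue in the same way.

In case~(H) lift the disc and the triangulation to the Poincar\'e model. The circumcircles are compact. Therefore the straight Euclidean triangles with the same vertices are positively oriented and have the same numbers $s_e$ and $\theta_e$. In particular their angles add up to $2\pi$ at every vertex. The proof of Lemma~\ref{lemTurn} applies to the closed lift of $\partial\Omega$ in this Euclidean triangulation, where its turning is $2\pi$.
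\end{proof}

The next lemma says that a metric can degenerate only when stability is lost.

\begin{lemma}[Compactness lemma]\label{lemComp}
In each of the three cases, let $\tau_m\to\tau$ and let $d_m\in P$ be such that $M_m=\Phi_{\tau_m}(d_m)$ converges to a $\tau$-stable surface. Then a subsequence of $(d_m)$ converges in $P$.
\end{lemma}
\begin{proof}
The function $K$ takes finitely many values, and only finitely many pieces have boundary length below a given bound in some $M_m$. So there is $c_0>0$ with
\begin{equation}\label{equnif}
\ell_{M_m}(\partial\Omega)\geq|\tau_m|\max\{K(\Omega),0\}+c_0
\end{equation}
for all pieces and all large $m$. This statement is invariant under mapping classes fixing $V$ pointwise.

It suffices to find such classes $f_m$ for which a subsequence of $f_md_m$ converges. For then both $M_m$ and $f_mM_m$ converge, so the $f_m$ belong to a finite set. There are finitely many triangulations up to mapping classes. We may thus assume that one triangulation is Delaunay for all $d_m$, and from now on we only use~\eqref{equnif}.

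In case~(S) let $\Lambda$ be $m$ times the diameter of the set of finite vertices. Pass to a subsequence along which all $\lambda_e$ and all their ratios converge in $[0,\infty]$. Let $h=h_m$ be the smallest $\lambda_e$. Call $e$ \emph{short} if $\lambda_e/h$ stays bounded, and \emph{long} otherwise. By the triangle inequality, a triangle has no, one or three short sides. If it has exactly one, we call the opposite corner a \emph{tip}.

The law of cosines bounds the angle of a finite triangle between the sides with values $a$ and $b$:
\begin{equation}\label{eqangle}
\sin\frac\varphi2\leq\frac{c}{2\sqrt{ab}},\qquad\text{and in case (H) also}\qquad
\sin\frac\varphi2\leq\frac{c}{2ab}\leq\frac1{2a}+\frac1{2b}.
\end{equation}
In particular the angles of tips at finite vertices tend to $0$.

\smallskip\noindent
\emph{Step 1: All finite edges are short.}
Suppose not. Take a component of the subcomplex formed by the short edges and the triangles with three short sides. Let $\Omega$ be a regular neighbourhood of it and $\gamma$ a component of $\partial\Omega$, with $\Omega$ on the left. Then $\gamma$ is normal and crosses only long edges. It turns right exactly when it runs along a short edge, thereby cutting off a tip, and this happens at least once.

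If $\gamma$ had only right turns, it would encircle a vertex $v$ all of whose corners are tips. For finite $v$ this contradicts $\alpha_v>0$. For $v=\infty$ all boundary edges of the convex hull would be short, and so would all finite edges. Hence $\gamma$ is non-peripheral. As $\Omega$ contains a vertex, it is a piece.

Put $G_a=\diag(\sqrt{a/h},\sqrt{h/a})$ and replace each matrix $A'$ in~\eqref{eqA} by $G_bA'G_a^{-1}$. This does not change the trace of the product. The new matrices for left and right turns are
\[\begin{pmatrix}\e^{-\tau_m\varphi/2}&0\\O(\frac{hc}{ab})&\e^{\tau_m\varphi/2}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\frac ba\,\e^{-\tau_m\varphi/2}&O(\frac ch)\\0&\frac ab\,\e^{\tau_m\varphi/2}\end{pmatrix}.\]
At a left turn $hc/(ab)\leq h/a+h/b\to0$. At a right turn $c/h$ is bounded and $a/b\to1$. So all factors are bounded and upper triangular in the limit. The trace is therefore $2\cosh(\tau_m\sum\varphi/2)+o(1)$, and
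\begin{equation}\label{eqlim}
\ell_{M_m}(\gamma)=|\tau_m|\sum\varphi+o(1)=|\tau_m|W(\gamma)+o(1).
\end{equation}
The second equality holds because the only corners counted negatively in $W(\gamma)$ are tips at finite vertices.

In cases~(E) and~(S), formulas~\eqref{eqlim} and~\eqref{eqGB} contradict~\eqref{equnif}. The same is true in case~(H) if $h\to0$, since each triangle in the sum~\eqref{eqGB} has a short side and so its area tends to $0$. If $h\not\to0$ in case~(H), then $\lambda_e\to\infty$ for all long edges. By~\eqref{eqangle} all angles in~\eqref{eqlim} tend to $0$, which again contradicts~\eqref{equnif}.

\smallskip\noindent
\emph{Step 2: The limit is non-degenerate.}
In case~(E) scale so that $h=1$. All lengths have finite positive limits. Suppose that some limit triangle is degenerate, and let $e$ be a longest edge among all such triangles. One angle opposite to $e$ tends to $\pi$. As $\theta_e\geq0$, the other one tends to $0$. So the second triangle at $e$ also degenerates and has a side strictly longer than $e$, a contradiction.

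In case~(H), $h\to0$ is impossible because the total area is fixed, and $h\to\infty$ is impossible by~\eqref{eqangle} because the cone angles are fixed. So the $\lambda_e$ have finite positive limits satisfying the weak triangle inequalities. Since $\sinh$ is strictly superadditive, the limit lengths satisfy the strict triangle inequalities.

In case~(S) scale so that $h=1$ and move a vertex to the origin. The finite vertices stay bounded. They also stay at mutual distance at least $1$, because a closest pair is joined by a Delaunay edge. So a subsequence converges up to mapping classes.
\end{proof}

\section{Existence and uniqueness of discrete uniformizations}\label{secProof}

\begin{theorem}\label{theoExist}
In each of the cases \textup{(E)}, \textup{(H)}, \textup{(S)} and for each $\tau\in\R$, every $\tau$-stable surface has exactly one preimage under $\Phi_\tau$.
\end{theorem}
\begin{proof}
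Identify $\mathcal T$ with $\R^E$ by a fixed triangulation and let $y$ be $\tau$-stable. Consider the homotopy
\[F_t:P\to Z,\qquad F_t(d)=\Phi_{t\tau}(d)-ty,\qquad0\leq t\leq1 .\]
By Lemmas~\ref{lemScale} and~\ref{lemComp}, the set $\{(t,d):F_t(d)=0\}$ is compact. So the Brouwer degree of $F_t$ at $0$ is defined and independent of $t$. Orient $P$ by the homeomorphism $F_0=\Phi_0$. Then $\Phi_\tau$ has degree $1$ at $y$.

Let $d$ be a point which is not concyclic. By Proposition~\ref{propReg}, the Jacobian determinant of $\Phi_{t\tau}$ at $d$ vanishes for no $t$. It is continuous in $t$ and positive for $t=0$, hence positive for $t=1$. Thus every such preimage contributes $1$ to the degree. This settles cases~(E) and~(H).

In case~(S) the concyclic points form a closed submanifold $P_0$ of dimension $|V|-3<N$. So $\Phi_\tau(P_0)$ is a null set in $y+Z$. On each component of $P_0$ one triangulation is Delaunay, with constant $\theta$. In its coordinates $\Phi_\tau$ differs there from the injective map $\Phi_0$ by a translation. Hence the compact fibre over $y$ contains only finitely many concyclic points.

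By Lemma~\ref{lemComp}, the fibres over all $y'\in y+Z$ near $y$ lie in one compact set, so the degree at $y'$ is also $1$. If $y'\notin\Phi_\tau(P_0)$, then $y'$ therefore has exactly one preimage. Since $\Phi_\tau$ is open on $P\setminus P_0$, it follows that $y$ has at most one preimage outside $P_0$. So the fibre over $y$ is finite.

Every neighbourhood of a point of this fibre meets $P\setminus P_0$. Its image thus contains values $y'\notin\Phi_\tau(P_0)$ arbitrarily close to $y$, and the local degree at the point is at least $1$. The local degrees add up to $1$, so the fibre is a single point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoPoly}]
If $M=M_\tau(d)$ with $\tau>0$, then $L_v=\tau\alpha_v$ and $\sum\alpha_v=-2\pi\chi(S\setminus V)=\area(M)$. So $\tau$ must be the slope of $M$, and $\alpha_v=L_v/\tau$. Fix these values. By Corollary~\ref{corNec} and Theorem~\ref{theoExist}, $d$ exists if and only if $M$ is $\tau$-stable, and it is then unique.

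It remains to rewrite stability. With areas measured in $M$,
\[\tau K(\Omega)=\sum_{v\in\Omega\cap V}L_v-\tau\area(\Omega).\]
So $\Omega$ has slope larger than $\tau$ if and only if $\ell_M(\partial\Omega)>-\tau K(\Omega)$. If all components of $S\setminus\Omega$ are annuli without vertices, then $K(\Omega)=0$ and there is nothing to check. Otherwise let $\Omega_j$ be the remaining components. They are pieces with
\[\sum_jK(\Omega_j)=-K(\Omega),\qquad\sum_j\ell_M(\partial\Omega_j)\leq\ell_M(\partial\Omega).\]
Hence the inequality $\ell_M(\partial\Omega)>\tau K(\Omega)$ holds for all pieces if and only if $\ell_M(\partial\Omega)>-\tau K(\Omega)$ holds for all pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoUnif}]
For $\alpha_v=2\pi$ we have $K(\Omega)=2\pi\chi(\Omega)$, so $\tau$-stability is condition~(ii). Apply Corollary~\ref{corNec} and Theorem~\ref{theoExist} in case (S), (E) or~(H), according to whether the genus is $0$, $1$ or larger. For the sphere with three vertices both $M$ and $d$ are unique, and the statement is trivial.
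\end{proof}

\begin{proof}[Proof of Corollary~\ref{corVol}]
On each level set of the boundary lengths the Weil--Petersson form is $\omega(Ba,Ba')=c_1\langle a,Ba'\rangle$, with a universal constant $c_1$, see~\cite{FG}.

We are in case~(E) or~(S). In genus zero the cone angles determine the rotational holonomy. So a tangent vector to $P$ gives the finite edges well-defined angular velocities $\sigma_e$, up to a common constant. Let $a=\rho+i\sigma$ be the logarithmic variation of the edge vectors, with $a=0$ on infinite edges. Then $\log X$ varies by $Ba$, and $y$ varies by $B(\rho+\tau\sigma)$.

For two tangent vectors, a triangle with sides $1,2,3$ contributes
\[\pm\big((a_1-a_3)(a'_2-a'_3)-(a_2-a_3)(a'_1-a'_3)\big)\]
to $\langle a,Ba'\rangle$. This vanishes for infinite triangles. It also vanishes for a finite triangle with edge vectors $\zeta_1+\zeta_2+\zeta_3=0$, because both $a$ and $a'$ satisfy $(a_1-a_3)\zeta_1+(a_2-a_3)\zeta_2=0$; compare~\cite{NZ}. Thus $\langle a,Ba'\rangle=0$. Its real and imaginary parts give
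\[\langle\sigma,B\sigma'\rangle=\langle\rho,B\rho'\rangle,\qquad\langle\rho,B\sigma'\rangle+\langle\sigma,B\rho'\rangle=0 .\]
Hence $\Phi_\tau^*\omega=(1+\tau^2)\,\Phi_0^*\omega$. The map $\Phi_\tau\circ\Phi_0^{-1}$ is a bijection from the cusped surfaces onto the $\tau$-stable ones. It commutes with mapping classes and is a $C^1$-diffeomorphism outside null sets. As $N=2(n-3)$, the formula follows.
\end{proof}

\section{Convergence to the smooth uniformization}\label{secConv}

\begin{proof}[Proof of Theorem~\ref{theoConv}]
All constants depend only on $g$ and $\delta$, and $\|\cdot\|$ is the Euclidean norm on $\R^E$. Let $g_0$ be a metric of constant curvature $-\kappa\in\{0,-1\}$ conformal to $g$. For small $\eps$, replacing the edges of $T$ by $g_0$-geodesics changes the angles by $O(\eps)$ and gives a geodesic triangulation of $(S,g_0)$. This defines a point $d_0\in P$, in case~(E) or~(H) with $\alpha_v=2\pi$. Denote its data by $\lambda^0,\theta^0$.

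\smallskip\noindent
\emph{Consistency.}
Write either metric in a conformal chart as $\e^{2w}|dz|^2$. A short geodesic from $p$ to $q$ has
\[\log l=\log|p-q|+\tfrac12(w(p)+w(q))+O(l^2).\]
Its Euclidean curvature is a normal derivative of $w$. So it meets the chord at both ends at the same signed angle $\eta_e$, up to $O(l^2)$. Compared with the straight triangles, $\psi_e$ therefore changes by $\eta_e+O(l^2)$ on one side of $e$ and by $-\eta_e+O(l^2)$ on the other. By~\eqref{eqker}, the shears defined by $g$ are thus the value at $t=1$ of
\[y(t)=B(\log\lambda^0+tr)+\tau(\theta^0+tr'),\qquad |r_e|+|r'_e|\leq Cl_e^2 .\]
Here $r'\in Z$, since the vertex sums of $\theta$ are $2\pi$ for both metrics. The angle bound gives $\sum l_e^2\leq C$, and so $\|r\|+\|r'\|\leq C\eps$.

\smallskip\noindent
\emph{Part (i).}
By Proposition~\ref{propReg}, for small $t$ there is a smooth path $d_t\in P$ for which $T$ is geodesic and $s+\tau\theta=y(t)$. We follow it as long as all angles exceed $\delta/2$ and, if $\kappa=1$, all edges are shorter than a small constant $\eps_1$. These conditions define a relatively compact set of metrics with geodesic triangulation $T$, because the ratios of the edge lengths are bounded and the area is fixed or can be normalized.

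Let $\rho$ be the derivative of $\log\lambda$ along the path and $Q=\sum_\Delta Q_\Delta(\rho)$. For such triangles, with longest side $l_\Delta$, Lemma~\ref{lemQ} gives
\begin{equation}\label{eqcoerc}
(\osc_\Delta\rho)^2+\kappa\,l_\Delta^2\max_\Delta\rho^2+\max_\Delta\dot\psi^2\leq C\,Q_\Delta(\rho).
\end{equation}
Indeed, the sum of the terms with $(u_i-u_j)^2$ in $Q_\Delta$ is comparable to $(\osc_\Delta\rho)^2$. For $\kappa=1$ the remaining terms have coefficients $O(l_\Delta^2)$, and $\sum\tan\psi_{ij}\tanh^2(l_{ij}/2)=(1+O(\eps_1^2))\area(\Delta)$. This bounds the first two terms of~\eqref{eqcoerc}. The bound for $\dot\psi$ holds because $-\partial\psi/\partial\log\lambda$ is symmetric, positive semidefinite and bounded.

Differentiating $s+\tau\theta=y(t)$ gives $B(\rho-r)+\tau(\dot\theta-r')=0$. By~\eqref{eqorth} we have $\langle\rho-r,\dot\theta-r'\rangle=0$, that is,
\[Q=-\langle r,\dot\theta\rangle-\langle\rho,r'\rangle+\langle r,r'\rangle .\]
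This identity no longer contains $\tau$. By~\eqref{eqcoerc}, $\|\dot\theta\|\leq C\sqrt Q$.

For each vertex $v$ let $u_v$ be the value of $\rho$ on some edge at $v$, and put $\tilde\rho_{ij}=\rho_{ij}-(u_i+u_j)/2$. The vertex degrees are bounded, so~\eqref{eqcoerc} gives $\|\tilde\rho\|\leq C\sqrt Q$. Moreover $\langle\rho,r'\rangle=\langle\tilde\rho,r'\rangle$, as $r'\in Z$. Altogether $Q\leq C\eps\sqrt Q+C\eps^2$, and therefore
\[Q\leq C\eps^2 .\]
By~\eqref{eqcoerc}, all angles change with speed at most $C\eps$. For $\kappa=1$ so do all edge lengths, since $|\dot l_e|\leq l_e|\rho_e|$. If $\eps_0$ is small, the path never reaches the boundary of the region described above. It extends to $t=1$, and we put $d=d_1$.

\smallskip\noindent
\emph{Part (ii).}
For both $g$ and $d$, each triangle of $T$ has a $(1+C\eps)$-bi-Lipschitz map onto the Euclidean triangle with the same side lengths which preserves arc length on the sides. By part~(i), the angles of these two Euclidean triangles differ by at most $C\eps$. The affine map between them is therefore $(1+C\eps)$-quasiconformal. The composed maps agree along the edges and form the required homeomorphism.

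\smallskip\noindent
\emph{Part (iii).}
We have $\theta_e(d)\geq\delta-C\eps>0$, so $T$ is Delaunay and $y(1)$ gives the shear coordinates of $M_\tau(d)$. Uniqueness follows from Corollary~\ref{corNec} and Theorem~\ref{theoExist}.
\end{proof}

\begin{remark}
Theorem~\ref{theoExist} also covers hyperbolic metrics with arbitrary cone angles. If all $\alpha_v\leq\pi$, then $K(\Omega)\leq0$ for every piece and stability is automatic. So every compact hyperbolic surface with non-empty geodesic boundary is $M_\tau(d)$ for a unique hyperbolic polyhedral metric $d$, once $\tau$ is large enough. For general hyperbolic cone angles we have proved that stability is sufficient, but not that it is necessary. The convergence proof does not cover the sphere, where the analogue of $Q_\Delta$ is indefinite.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{BL} A.~I. Bobenko, C.~O.~R. Lutz, Decorated discrete conformal maps and convex polyhedral cusps, Int. Math. Res. Not. (2024).
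\bibitem{BPS} A.~I. Bobenko, U. Pinkall, B. Springborn, Discrete conformal maps and ideal hyperbolic polyhedra, Geom. Topol. 19 (2015).
\bibitem{BS} A.~I. Bobenko, B. Springborn, Variational principles for circle patterns and Koebe's theorem, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{Bu16} U. B\"ucking, Approximation of conformal mappings using conformally equivalent triangular lattices, arXiv:1507.06449.
\bibitem{Bu21} U. B\"ucking, Conformally symmetric triangular lattices and discrete $\vartheta$-conformal maps, Int. Math. Res. Not. (2021).
\bibitem{Budd} T. Budd, Irreducible metric maps and Weil--Petersson volumes, Comm. Math. Phys. 394 (2022).
\bibitem{CDE} S. Charbonnier, F. David, B. Eynard, Local properties of the random Delaunay triangulation model and topological models of 2D gravity, Ann. Inst. Henri Poincar\'e D 6 (2019).
\bibitem{Fi} F. Fillastre, Polyhedral hyperbolic metrics on surfaces, Geom. Dedicata 134 (2008).
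\bibitem{FG} V.~V. Fock, A.~B. Goncharov, Dual Teichm\"uller and lamination spaces, in: Handbook of Teichm\"uller Theory I, Eur. Math. Soc., 2007.
\bibitem{GGLSW} X. Gu, R. Guo, F. Luo, J. Sun, T. Wu, A discrete uniformization theorem for polyhedral surfaces II, J. Differential Geom. 109 (2018).
\bibitem{GLSW} X. Gu, F. Luo, J. Sun, T. Wu, A discrete uniformization theorem for polyhedral surfaces, J. Differential Geom. 109 (2018).
\bibitem{GLW} X. Gu, F. Luo, T. Wu, Convergence of discrete conformal geometry and computation of uniformization maps, Asian J. Math. 23 (2019).
\bibitem{LaLu} W.~Y. Lam, C.~O.~R. Lutz, Ideal polyhedral surfaces with prescribed cusped hyperbolic metric and their degeneration, arXiv:2611.15708.
\bibitem{LP} W.~Y. Lam, U. Pinkall, Holomorphic vector fields and quadratic differentials on planar triangular meshes, in: Advances in Discrete Differential Geometry, Springer, 2016.
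\bibitem{Le} G. Leibon, Characterizing the Delaunay decompositions of compact hyperbolic surfaces, Geom. Topol. 6 (2002).
\bibitem{LX} S. Li, X. Xiang, Projective circle packings in a prescribed conformal class, arXiv:2612.20434.
\bibitem{LL} A. Lin, C. Liu, Uniform convergence of canonical discrete uniformization on equilateral approximations, arXiv:2610.26798.
\bibitem{Luo} F. Luo, Combinatorial Yamabe flow on surfaces, Commun. Contemp. Math. 6 (2004).
\bibitem{LLRZ} F. Luo, Y. Luo, Z. Rao, X. Zhao, Discrete uniformization of polyhedral surfaces, arXiv:2608.22491.
\bibitem{LSW} F. Luo, J. Sun, T. Wu, Discrete conformal geometry of polyhedral surfaces and its convergence, Geom. Topol. 26 (2022).
\bibitem{NZ} W.~D. Neumann, D. Zagier, Volumes of hyperbolic three-manifolds, Topology 24 (1985).
\bibitem{Ri94a} I. Rivin, Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space, in: Analysis, Algebra, and Computers in Mathematical Research, Dekker, 1994.
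\bibitem{Ri94b} I. Rivin, Euclidean structures on simplicial surfaces and hyperbolic volume, Ann. of Math. 139 (1994).
\bibitem{Ri96} I. Rivin, A characterization of ideal polyhedra in hyperbolic 3-space, Ann. of Math. 143 (1996).
\bibitem{RS} B. Rodin, D. Sullivan, The convergence of circle packings to the Riemann mapping, J. Differential Geom. 26 (1987).
\bibitem{Sp} B. Springborn, Ideal hyperbolic polyhedra and discrete uniformization, Discrete Comput. Geom. 64 (2020).
\bibitem{Th} W.~P. Thurston, Minimal stretch maps between hyperbolic surfaces, arXiv:math/9801039.
\bibitem{WZ} T. Wu, X. Zhu, The convergence of discrete uniformizations for closed surfaces, arXiv:2008.06744.
\end{thebibliography}

\end{document}
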